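\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{conventions}{Conventions}
\newtheorem*{notation}{Notation}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Ampc}{\mathrm{Amp}^{\mathrm{cyl}}}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\divi}{\mathrm{div}}
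\newcommand{\wD}{\widetilde{D}}
\newcommand{\wS}{\widetilde{S}}
\newcommand{\hD}{\hat{D}}
\newcommand{\hM}{\hat{M}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hZ}{\hat{Z}}

\begin{document}

\title[Polar cylinders in Du Val del Pezzo surfaces]{A uniform construction of polar cylinders in Du Val del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sawahara proved that a singular Du Val del Pezzo surface of degree at least $3$ contains an $H$-polar cylinder for each ample $\mathbb{Q}$-divisor $H$.
We give a short proof which does not use the classification of these surfaces.
\end{abstract}

\maketitle

We work over an algebraically closed field $\bk$ of characteristic $0$.

\section{Introduction}\label{1}
A {\it cylinder} in a normal projective variety $X$ is an open subset of the form $U \simeq \bA^1_{\bk} \times T$, where $T$ is a variety.
Given a $\bQ$-divisor $H$ on $X$, the cylinder is {\it $H$-polar} if $X \setminus U$ is the support of an effective $\bQ$-divisor $D \sim_{\bQ} H$.
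The notion is due to Kishimoto, Prokhorov and Zaidenberg, who showed that, for $H$ ample, such cylinders govern the existence of $\bG_a$-actions on the affine cone $\Spec \bigoplus_{i \ge 0} H^0(X,\sO_X(iH))$ (see \cite{KPZ11,KPZ14}).

Write $\Amp(X)$ for the set of classes of ample $\bQ$-divisors on $X$, and put:
\begin{align*}
\Ampc(X) := \{ H \in \Amp(X) \,|\, \text{$X$ contains an $H$-polar cylinder} \}.
\end{align*}
For smooth del Pezzo surfaces the following is known:
\begin{thm}[\cite{KPZ11,KPZ14,CPW16a,CPW17}]\label{smooth}
For a smooth del Pezzo surface $S$ of degree $d$:
\begin{enumerate}
\item $\Ampc(S) = \Amp(S)$ when $d \ge 4$;
\item $-K_S \notin \Ampc(S)$ when $d \le 3$.
\end{enumerate}
\end{thm}
Cheltsov, Park and Won also determined the Du Val del Pezzo surfaces $S$ with $-K_S \in \Ampc(S)$ (\cite[Theorem 1.5]{CPW16b}); all the singular ones of degree $\ge 3$ are among them.
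They expect the anti-canonical class to be the decisive one:
\begin{conj}[{\cite[Conjecture 1.2.5]{CPW17}}]\label{conj}
A del Pezzo surface $S$ with quotient singularities satisfies $\Ampc(S) = \Amp(S)$ if and only if $-K_S \in \Ampc(S)$.
\end{conj}
The purpose of this article is to give a short proof of the following theorem of Sawahara:
\begin{thm}[\cite{Saw23}]\label{main}
If $S$ is a Du Val del Pezzo surface of degree $d \ge 3$ with at least one singular point, then $\Ampc(S) = \Amp(S)$.
\end{thm}
Together with Theorem \ref{smooth}, it yields:
\begin{cor}[\cite{Saw23}]
Every Du Val del Pezzo surface of degree $\ge 3$ satisfies Conjecture \ref{conj}.
\end{cor}
The proof in \cite{Saw23} starts from the classification of the surfaces.
It chooses a $\bP^1$-fibration on the minimal resolution for each singularity type, and writes down a divisor $D \sim_{\bQ} H$ by cases, according to the singular fibers and the coefficients of $H$.
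Two types need separate constructions, and Picard number one is referred to \cite{CPW16b}.
The method is extended to degree $2$ in \cite{Saw24}.

Here we let $H$ choose the fibration.
Let $f \colon \wS \to S$ be the minimal resolution and let $Z$ be the fundamental cycle of a singular point.
We take an effective $\bQ$-divisor $D = \tau Z + M \sim_{\bQ} f^{\ast}(H)$ with $\tau$ as large as possible, and show that $\wS \setminus \Supp(D)$ carries a regular function whose general fibers are affine lines.
A small perturbation of $D$ then cuts out a cylinder.
The degree enters only once, through the Hodge index theorem, and none of the results on cylinders quoted above is used.

The idea of moving to the boundary of the effective cone and contracting is taken from the use of the Fujita invariant in \cite[\S 2.1]{CPW17} (see \cite{KSW26} for a singular setting).
Those articles move in the direction of the canonical divisor, whereas we move in the direction of $-Z$.
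Fibrations having a $(-2)$-curve as a section are already the main tool of \cite{Saw23}.

Section \ref{2} collects standard facts on weak del Pezzo surfaces and on cylinders.
Section \ref{3} proves a numerical criterion for a weak del Pezzo surface to have a polar cylinder for every nef and big $\bQ$-divisor.
Section \ref{4} checks the criterion and deduces Theorem \ref{main}.

\begin{conventions}
A normal projective surface $S$ with $-K_S$ ample and at worst Du Val singularities is a {\it Du Val del Pezzo surface}.
A smooth projective surface $X$ with $-K_X$ nef and big is a {\it weak del Pezzo surface}.
In both cases the {\it degree} is the square of the canonical class.
An {\it $m$-curve} is a curve $C \simeq \bP^1_{\bk}$ on a smooth projective surface with $(C)^2 = m$.
A {\it $\bP^1$-fibration} is a morphism onto $\bP^1_{\bk}$ with general fiber $\bP^1_{\bk}$.
Divisors have integer coefficients unless they are called $\bQ$-divisors.
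\end{conventions}
\begin{notation}
We write:
\begin{itemize}
\item $(D_1 \cdot D_2)$, $(D)^2$: intersection and self-intersection numbers.
\item $\sim_{\bQ}$: $\bQ$-linear equivalence.
\item $h^{\ast}(D)$, $h_{\ast}(D)$: the pull-back and the push-forward of $D$ by $h$.
\item $\divi_X(\psi)$: the divisor on $X$ of a rational function $\psi$.
\item $\NE(X)$: the closed cone of curves of a smooth projective surface $X$. Its interior consists of the big classes.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{2}
If $\sigma$ is the contraction of a $(-1)$-curve $E$ on a smooth projective surface, then every $\bQ$-divisor $A$ on that surface satisfies:
\begin{align}\label{pull}
\sigma^{\ast}(\sigma_{\ast}(A)) = A + (A \cdot E)E.
\end{align}
By (\ref{pull}) and the projection formula, $\sigma_{\ast}(A)$ is nef and big whenever $A$ is.
In particular, contracting a $(-1)$-curve on a weak del Pezzo surface gives a weak del Pezzo surface.
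\begin{lem}\label{wdp}
A weak del Pezzo surface $X$ has the following properties:
\begin{enumerate}
\item $X$ is rational. Hence numerically equivalent $\bQ$-divisors are $\bQ$-linearly equivalent, and $X$ has a $\bP^1$-fibration unless $X \simeq \bP^2_{\bk}$.
\item An irreducible curve $C$ on $X$ with $(C)^2 < 0$ is a $(-1)$-curve or a $(-2)$-curve.
\item $\NE(X)$ is generated by the classes of finitely many curves.
\item Every nef $\bQ$-divisor on $X$ has a base point free positive multiple.
\end{enumerate}
\end{lem}
\begin{proof}
For (1) and (2), see \cite[Theorem 8.1.15 and Lemma 8.1.13]{Dol12}.
Write $-K_X \sim_{\bQ} A + N$ with $A$ ample and $N$ effective.
For small rational $\varepsilon > 0$, the pair $(X,\varepsilon N)$ is klt and $-(K_X + \varepsilon N)$ is ample, so (3) is the cone theorem \cite[Theorem 3.7]{KM98}.
If $M$ is a nef divisor, then $M - K_X$ is nef and big, so (4) is the base point free theorem \cite[Theorem 3.3]{KM98}.
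\end{proof}
We consider the following condition on a smooth surface $V$:
\begin{itemize}
\item[$(\ast)$] There are a regular function $\varphi \colon V \to \bA^1_{\bk}$ and a non-empty open subset $T \subseteq \bA^1_{\bk}$ such that $\varphi^{-1}(T) \simeq \bA^1_{\bk} \times T$ over $T$.
\end{itemize}
The next two lemmas are standard in affine geometry (compare \cite{KPZ11}).
\begin{lem}\label{polar}
The following assertions hold:
\begin{enumerate}
\item If $V' \to V$ is a proper birational morphism of smooth surfaces and $V$ satisfies $(\ast)$, then so does $V'$.
\item If $D$ is an effective $\bQ$-divisor on a smooth projective surface $X$ and $X \setminus \Supp(D)$ satisfies $(\ast)$, then $X$ contains an affine $D$-polar cylinder.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the morphism is an isomorphism over the complement of finitely many points of $V$, and it suffices to remove their images from $T$.

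In (2), choose a polynomial $p$ with $T = \{ p \neq 0 \}$.
The poles of $p(\varphi)$ lie in $\Supp(D)$.
Hence, for small rational $\varepsilon > 0$, the $\bQ$-divisor $D + \varepsilon\, \divi_X(p(\varphi))$ is effective, and the complement of its support is $\varphi^{-1}(T)$.
\end{proof}
\begin{lem}\label{models}
Let $B$ be a reduced curve on a smooth projective rational surface $X$.
Then $X \setminus B$ satisfies $(\ast)$ in each of the following cases:
\begin{enumerate}
\item For some $\bP^1$-fibration $g$ on $X$, the curve $B$ consists of a section and of fiber components, and contains the support of at least one fiber.
\item $B$ is an $m$-curve with $m > 0$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), we may assume $g^{-1}(\infty) \subseteq B$, so that $g$ is a regular function on $X \setminus B$.
Its generic fiber is a smooth projective curve of genus $0$ minus a rational point, hence is isomorphic to the affine line over $\bk(t)$.
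This isomorphism extends over a non-empty open subset $T \subseteq \bA^1_{\bk}$.

In (2), blow up a point of $B$, and then, $m-1$ times, the point where the strict transform of $B$ meets the latest exceptional curve.
The final strict transform $B'$ is a $0$-curve.
The sequence $0 \to \sO \to \sO(B') \to \sO_{B'} \to 0$ and $H^1(\sO) = 0$ show that $|B'|$ is a base point free pencil, so $B'$ is a fiber of a $\bP^1$-fibration.
The last exceptional curve meets $B'$ transversally in one point, and the other ones are disjoint from $B'$.
Thus (1) applies to the preimage of $B$, whose complement is isomorphic to $X \setminus B$.
\end{proof}

\section{Cylinders in some weak del Pezzo surfaces}\label{3}
This section is devoted to the following criterion:
\begin{thm}\label{criterion}
Let $X$ be a weak del Pezzo surface with an effective divisor $Z \neq 0$ such that:
\begin{itemize}
\item[(Z1)] $(Z \cdot R) \le 0$ for every $(-2)$-curve $R$;
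\item[(Z2)] $(Z \cdot A) \le 1$ for every divisor $A$ with $(A)^2 = 0$ and $(-K_X \cdot A) = 2$;
\item[(Z3)] $(Z \cdot A) \le 2$ for every divisor $A$ with $(A)^2 = 1$ and $(-K_X \cdot A) = 3$.
\end{itemize}
Then $X$ contains an affine $L$-polar cylinder for every nef and big $\bQ$-divisor $L$.
\end{thm}
Fix $X$, $Z$ and $L$ as in the theorem, and put:
\begin{align*}
\tau := \max \{ t \in \bR \,|\, L - tZ \in \NE(X) \}.
\end{align*}
This number is finite since $Z$ is effective and non-zero, and positive since $L$ is big.
By Lemma \ref{wdp} (1) and (3), it is rational, and there is an effective $\bQ$-divisor $M$, possibly zero, with:
\begin{align*}
D := \tau Z + M \sim_{\bQ} L.
\end{align*}
By the maximality of $\tau$, the $\bQ$-divisor $M$ is not big.
We shall prove two lemmas about $D$.
\begin{lem}\label{contract}
There is a birational morphism $h \colon X \to \hX$ onto a weak del Pezzo surface such that the push-forwards $\hD$, $\hZ$ and $\hM$ of $D$, $Z$ and $M$ satisfy:
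\begin{enumerate}
\item $\hD$ is nef and big, and $\Supp(D) = h^{-1}(\Supp(\hD))$;
\item $\hM$ is nef and not big;
\item no $(-1)$-curve $E$ on $\hX$ has $(\hM \cdot E) = (\hZ \cdot E) = 0$.
\end{enumerate}
\end{lem}
\begin{lem}\label{end}
For $h$ as in Lemma \ref{contract}, the surface $\hX \setminus \Supp(\hD)$ satisfies $(\ast)$.
\end{lem}
These lemmas and Lemma \ref{polar} (1) show that $X \setminus \Supp(D)$ satisfies $(\ast)$.
Theorem \ref{criterion} then follows from Lemma \ref{polar} (2).

\subsection{Proof of Lemma \ref{contract}}
Since $M \sim_{\bQ} L - \tau Z$ and $L$ is nef, (Z1) gives the last of the following properties:
\begin{align}\label{inv}
\text{$D$ is nef and big,\quad $M$ is not big,\quad $(M \cdot R) \ge 0$ for all $(-2)$-curves $R$.}
\end{align}
Suppose that some $(-1)$-curve $E$ satisfies:
\begin{align}\label{rule}
(M \cdot E) < 0 \qquad \text{or} \qquad (M \cdot E) = (Z \cdot E) = 0.
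\end{align}
Let $\sigma \colon X \to X'$ be its contraction, and denote push-forwards by a prime.

In the first case of (\ref{rule}) we have $E \subseteq \Supp(M) \subseteq \Supp(D)$ and $(D \cdot E) \ge 0$; in the second, $(D \cdot E) = 0$.
Either way, (\ref{pull}) shows that $\sigma^{\ast}(D')$ and $D$ have the same support, that is, $\Supp(D) = \sigma^{-1}(\Supp(D'))$.

Moreover, (\ref{inv}) holds on $X'$.
Indeed, $D'$ is nef and big, and $M'$ is not big because $\sigma^{\ast}(M') \le M$ by (\ref{pull}).
A $(-2)$-curve $R'$ on $X'$ misses the point $\sigma(E)$, since otherwise its strict transform would be a $(-3)$-curve.
So $\sigma^{\ast}(R')$ is a $(-2)$-curve, and $(M' \cdot R') = (M \cdot \sigma^{\ast}(R')) \ge 0$.

We repeat this step until no $(-1)$-curve satisfies (\ref{rule}); the process ends because the Picard number drops.
The composite $h \colon X \to \hX$ satisfies (1) and (3), and $\hM$ is not big.
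Finally, $\hM$ is effective and has non-negative intersection with all $(-1)$-curves and $(-2)$-curves, so it is nef by Lemma \ref{wdp} (2). \qed

\subsection{Proof of Lemma \ref{end}}
We use that a big $\bQ$-divisor has positive intersection with a fiber of any morphism onto a curve.
Also, for a fiber $F$ of any $\bP^1$-fibration on $\hX$, condition (Z2) with $A = h^{\ast}(F)$ gives:
\begin{align}\label{fiber}
(\hZ \cdot F) \le 1.
\end{align}

\smallskip\noindent
{\it Case 1: $\hM \neq 0$.}
A multiple of $\hM$ is base point free by Lemma \ref{wdp} (4), and is not big.
Hence $\hM$ is a positive combination of fibers of a morphism $g$ with connected fibers onto a smooth curve, which is $\bP^1_{\bk}$ as $\hX$ is rational.
A general fiber $F$ has $(-K_{\hX} \cdot F) > 0$, so $g$ is a $\bP^1$-fibration by adjunction.
Since $\tau (\hZ \cdot F) = (\hD \cdot F) > 0$, we get $(\hZ \cdot F) = 1$ from (\ref{fiber}).
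Thus $\hZ$ consists of a section and of fiber components, and Lemma \ref{models} (1) applies to $\Supp(\hD)$.

\smallskip\noindent
{\it Case 2: $\hM = 0$ and $\hX \not\simeq \bP^2_{\bk}$.}
Now $\hZ = \tau^{-1}\hD$ is nef and big.
Take any $\bP^1$-fibration on $\hX$.
By (\ref{fiber}), its fibers $F$ satisfy $(\hZ \cdot F) = 1$.
Every irreducible curve $C$ with $(C)^2 < 0$ satisfies:
\begin{align*}
(\hZ \cdot C) \ge (-K_{\hX} \cdot C);
\end{align*}
this is nefness for a $(-2)$-curve, and nefness together with Lemma \ref{contract} (3) for a $(-1)$-curve.
A reducible fiber is a sum of such curves, and would give $1 = (\hZ \cdot F) \ge (-K_{\hX} \cdot F) = 2$.
So all fibers are irreducible, and $\Supp(\hD)$ is the union of a section and some fibers.
If a fiber occurs, we apply Lemma \ref{models} (1).
Otherwise $\hZ$ is a section with $(\hZ)^2 > 0$, and we apply Lemma \ref{models} (2).

\smallskip\noindent
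{\it Case 3: $\hM = 0$ and $\hX \simeq \bP^2_{\bk}$.}
By (Z3) for the pull-back of a line, $\hZ = \tau^{-1}\hD$ has degree $1$ or $2$.
If its support is a line or a smooth conic, we apply Lemma \ref{models} (2).
Otherwise the support is a pair of lines, whose complement $\bA^1_{\bk} \times (\bA^1_{\bk} \setminus \{0\})$ satisfies $(\ast)$. \qed

\section{Proof of Theorem \ref{main}}\label{4}
It remains to find the divisor $Z$.
The one below is Artin's fundamental cycle \cite{Art66} of a singular point, but we verify directly what is needed.
\begin{lem}\label{cycle}
Let $X$ be a weak del Pezzo surface of degree $d \ge 3$ containing a $(-2)$-curve.
Then some effective divisor $Z \neq 0$ on $X$ satisfies {\rm (Z1)}, {\rm (Z2)} and {\rm (Z3)}.
\end{lem}
\begin{proof}
Consider the effective divisors $Z$ with $(Z)^2 = -2$ and $(K_X \cdot Z) = 0$; a $(-2)$-curve is one of them.
They fall into finitely many classes, because $K_X^{\perp} \subseteq \Pic(X)$ is a negative definite lattice by the Hodge index theorem.
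Choose such a $Z$ of maximal degree with respect to a fixed ample divisor.
If $k := (Z \cdot R) > 0$ for a $(-2)$-curve $R$, then $Z + kR$ is effective, orthogonal to $K_X$, of square $-2 + 2k^2 - 2k^2 = -2$, and of larger degree.
This contradiction proves (Z1).

Let $A$ be a divisor and put $m := (Z \cdot A)$.
The Hodge index theorem for $K_X$ and $A + \frac{m}{2}Z$ gives:
\begin{align*}
(A)^2 + \frac{m^2}{2} = \left( A + \frac{m}{2}Z \right)^2 \le \frac{(K_X \cdot A)^2}{d} \le \frac{(K_X \cdot A)^2}{3}.
\end{align*}
For $A$ as in (Z2) this says $m^2 \le \frac{8}{3}$, so $m \le 1$.
For $A$ as in (Z3) it says $m^2 \le 4$, so $m \le 2$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
Let $H$ be an ample $\bQ$-divisor on $S$ and let $f \colon \wS \to S$ be the minimal resolution.
Then $\wS$ is a weak del Pezzo surface of degree $d$ containing a $(-2)$-curve, and $f^{\ast}(H)$ is nef and big.
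By Lemma \ref{cycle} and Theorem \ref{criterion}, there are a rational function $\psi$ and a rational number $c$ such that $\wD := f^{\ast}(H) + c\, \divi_{\wS}(\psi)$ is effective and $U := \wS \setminus \Supp(\wD)$ is an affine cylinder.

Put $D_S := f_{\ast}(\wD) = H + c\, \divi_S(\psi)$.
Then $D_S$ is effective, $D_S \sim_{\bQ} H$ and $\wD = f^{\ast}(D_S)$, so that $U = f^{-1}(S \setminus \Supp(D_S))$.
Being affine, $U$ contains no exceptional curve of $f$.
Hence $f$ maps $U$ isomorphically onto $S \setminus \Supp(D_S)$, which is therefore an $H$-polar cylinder.
\end{proof}
\begin{eg}
Let $\wS$ be the blow-up of $\bP^2_{\bk}$ at six distinct points of a smooth conic, with exceptional curves $E_1,\dots,E_6$, and let $Z$ be the strict transform of the conic.
Contracting $Z$ gives a cubic surface with one node.
For $L = -K_{\wS}$ we find $\tau = \frac{3}{2}$ and $M = \frac{1}{2}(E_1 + \dots + E_6)$.
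The morphism $h$ is the given blow-up, and Case 3 occurs.
\end{eg}
\begin{rem}
Theorem \ref{criterion} also gives Theorem \ref{smooth} (1).
On $\bP^2_{\bk}$ and $\bP^1_{\bk} \times \bP^1_{\bk}$, take for $Z$ a line and a fiber of a ruling, respectively.
On any other smooth del Pezzo surface $X$ of degree $\ge 4$, take a $(-1)$-curve.
Then (Z1) is vacuous, and the Hodge index theorem for $K_X$ and $A + Z$ gives $(A)^2 + 2(Z \cdot A) - 1 \le \frac{1}{4}\left( 1 - (K_X \cdot A) \right)^2$, which implies (Z2) and (Z3).
\end{rem}
\begin{rem}
In degree $2$, a divisor $Z$ with $(Z)^2 = -2$ and $(K_X \cdot Z) = 0$ violates (Z2) for $A = -K_X - Z$.
Theorem \ref{main} itself fails in this degree: by \cite[Theorem 1.5]{CPW16b}, there is no $(-K_S)$-polar cylinder when all singular points of $S$ are of type $A_1$.
\end{rem}

\end{document}
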